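\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Explore}{\textsc{Explore}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Thin}{\textsc{Thin}}

\begin{document}
\title{Fast Deterministic Rendezvous in Arbitrary Labeled Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{rendezvous} problem, two mobile agents, placed in a graph and woken by an adversary, must reach one node in the same round. We study deterministic rendezvous when the nodes carry distinct positive integer labels, which an agent reads on arrival. On the infinite line the optimal time is known to be $\Theta(D\log^*\ell)$, where $D$ is the initial distance and $\ell$ bounds the starting labels. Miller and Pelc asked what happens in trees and in arbitrary graphs. We give one algorithm for all connected graphs with finite degrees, requiring no initial knowledge and allowing any wake-up delay. Let $e(\rho)$ be the number of edges within distance $\rho$ of a starting node, and let $\log^{(j)}$ be the $j$-fold logarithm. For every fixed $j$ there is a constant $c$ such that the agents meet in time $O(e(cD)\log^*\ell+D\log^{(j)}D)$. The same algorithm takes the optimal time $O(D\log^*\ell)$ on lines. In grids of dimension $a\ge2$ it takes time $O(D^a+\log^{(j)}\ell)$, which is optimal whenever the first term dominates. We also prove a lower bound $\Omega(e(D)\log^*\ell)$ on trees, for every $D$ and arbitrarily large $e(D)$. Our main tool is a dichotomy: either few nearby nodes look like the node of an agent, or they lie on a few periodic walks, which can be coloured without exploring the rest of the graph.
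\end{abstract}

\section{Introduction}

\subsection{Background}
Two agents that want to meet in an unknown network face two tasks. They must search, since neither knows where the other is. They must also break symmetry, since agents making identical moves may stay apart forever. Node labels help with the second task. Miller and Pelc~\cite{MP} showed that on a line, the labels seen on the way allow symmetry to be broken at the cost of an iterated logarithm. We show that this remains true in arbitrary graphs.

\subsection{Model and problem description}
The network is a simple connected graph $G=(V,E)$, finite or infinite, with all degrees finite. Nodes have distinct positive integer labels. At a node of degree $\Delta$, the ports are numbered $0,\dots,\Delta-1$ arbitrarily. An agent sees the label and degree of its current node, and the port by which it entered.

Two identical deterministic agents with unbounded memory start at distance $D\ge1$. The adversary wakes them $\tau\ge0$ rounds apart, and each counts rounds from its own wake-up. A sleeping agent stays at its starting node and can be met there. In each round an agent waits or traverses one edge. Crossing inside an edge is not a meeting. The agents know nothing about $G$, $D$ or $\tau$. Time is measured from the first wake-up.

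Let $B(z,\rho)$ be the set of nodes at distance at most $\rho$ from $z$. Regard edges as unit segments, and let the \emph{volume} $e(z,\rho)$ be the total length of the part of $G$ within distance $\rho$ of $z$. For a node $z$ and an integer $\rho$, this is the number of edges having an endpoint at distance less than $\rho$ from $z$. We write $e(\rho)$ for the larger of the two values $e(v,\rho)$, where $v$ is a starting node.

Throughout, $\log x$ means $\max\{1,\log_2x\}$, its $i$-th iterate is $\log^{(i)}x$, and $\log^*x$ is the least $i\ge1$ with $\log^{(i)}x=1$.

\subsection{Our results}
For the infinite line, Miller and Pelc~\cite{MP} obtained time $O(D^2(\log^*\ell)^3)$ and the lower bound $\Omega(D\log^*\ell)$, where $\ell$ is the larger starting label. Bourreau, Narayanan and Nolin~\cite{BNN} closed this gap with an $O(D\log^*\ell)$ algorithm, in which $\ell$ may even be the smallest label within distance $O(D)$ of the agents. Their result covers graphs of maximum degree two. We address the extension to trees and arbitrary graphs proposed in~\cite{MP}.

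Fix $j\ge1$, and let $\ell$ be the smallest label within distance $D$ of a starting node. We design one algorithm whose time in every graph satisfies all three bounds
\begin{align}
&O\bigl(e(cD)\log^*\ell+D\log^{(j)}D\bigr),\label{b1}\\
&O\bigl(e(cD)\log^*\ell+e(cD\log^*\ell)\bigr),\label{b2}\\
&O\bigl(e(cD)+D\log^{(j)}D+\log^{(j)}\ell\bigr),\label{b3}
\end{align}
where $c$ and the implied constants depend only on $j$ (Theorem~\ref{thm:main}). The bounds also hold with any $d\ge D$ in place of $D$, and the time is $O(|E|)$ in finite graphs.

Bound~\eqref{b1} is the main result. It equals $O(e(cD)\log^*\ell)$ as soon as the volume exceeds $D$ by some fixed iterated logarithm. Bound~\eqref{b2} is $O(D\log^*\ell)$ on lines, so the theorem contains the result of~\cite{BNN}. Bound~\eqref{b3} shows that the factor $\log^*\ell$ disappears in graphs of superlinear growth unless the labels are enormous. For example, in a grid of fixed dimension $a\ge2$ with arbitrary ports, it gives time $O(D^a)$ whenever $\log^{(j)}\ell=O(D^a)$. This is optimal, since a sleeping agent may occupy any of $\Theta(D^a)$ nodes at distance between $D/2$ and $D$.

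We then prove that the product in~\eqref{b1} cannot be turned into a sum. For all $n,D\ge1$ there is a tree with $e(D)=2nD$ in which rendezvous takes time $\Omega(e(D)\log^*\ell)$ for large $\ell$ (Theorem~\ref{thm:lower}). The case $n=1$ is the lower bound of~\cite{MP}.

Our upper and lower bounds differ in two ways, and we do not remove either difference. The first is the additive term in~\eqref{b1}. The second is the constant $c$ in the radius, which is immaterial in grids but significant in graphs of exponential growth.

On the line, the algorithms of~\cite{MP,BNN} simulate a distributed colouring algorithm on a ball of radius $\Theta(D\log^*\ell)$. In a general graph this ball can be far too large. For~\eqref{b1}, our agents explore only a ball of radius $O(D)$ and a few walks leaving it. They repeatedly compare what they see, using a test that makes them meet if the compared values differ. A failed test therefore tells both agents that their values agree. Once their surroundings agree, the dichotomy mentioned in the abstract identifies the few walks that need to be followed.

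\subsection{Related work}
Deterministic rendezvous is surveyed in~\cite{Pelc}. In anonymous graphs, symmetry is usually broken using the bits of labels given to the agents, which leads to a dependence on $\log\ell$ rather than $\log^*\ell$~\cite{DFKP,TZ}. Infinite anonymous graphs are treated in~\cite{BP,PP}, and agents that know their position in~\cite{Collins}.

Finding a sleeping agent is the treasure hunt problem. In labeled graphs it can be solved in time $O(e((1+\varepsilon)D))$~\cite{DKK} and in time $O(e(D)\log D)$~\cite{BDLP}. Our exploration procedure is a variant of that of~\cite{DKK}.

We use the colour reduction of Linial~\cite{Linial}, which extends that of Cole and Vishkin~\cite{CV}. Reducing rendezvous to colouring is due to~\cite{MP}, and moving the agents to a sparse set of landmarks is due to~\cite{BNN}. Our landmarks are built by repeated merging, in the manner of Kutten and Peleg~\cite{KP}. Computing a colour by following only a chain of pointers appears in~\cite{EMR}. Our separation of periodic and aperiodic surroundings resembles the one used for strings in~\cite{KK}, and using the delay itself to break symmetry was studied in~\cite{PY}. The use of Ramsey's theorem in our lower bound follows Naor and Stockmeyer~\cite{NS}.

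\subsection{Roadmap}
Section~\ref{sec:tools} collects the tools. Section~\ref{sec:known} solves rendezvous when the agents share suitable parameters, and Section~\ref{sec:unknown} removes this assumption. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:end} lists open problems.

\section{Tools}\label{sec:tools}

We often use the inequalities $|B(z,\rho)|\le e(z,\rho)+1$ and $e(z,\rho)\ge\min\{\rho,|E|\}$. An agent \emph{knows} a ball if it has traversed all edges incident to its nodes. We start with Linial's colour reduction, in a form that allows improper initial colourings.

\begin{lemma}[\cite{Linial}]\label{lem:linial}
Consider a digraph of out-degree at most $\Delta\ge1$, coloured with colours from $\{1,\dots,C\}$. For each $i\ge1$ there is a rule assigning new colours from $\{1,\dots,(16\Delta\log^{(i)}C)^3\}$, such that the endpoints of an arc get different new colours if their old colours differ. The new colour of a vertex depends only on the directed paths of length at most $i$ leaving it, and their old colours.
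\end{lemma}
\begin{proof}
In one step, encode the colours by $b=\lceil\log C\rceil$ bits. Read these as the coefficients of a polynomial over $\mathbb F_p$, for a prime $\Delta b<p\le2\Delta b$. A vertex with polynomial $f$ picks the least $\xi$ at which $f$ differs from the polynomial of every differently coloured out-neighbour, and takes colour $(\xi,f(\xi))$. This leaves at most $4\Delta^2b^2$ colours. If $C\le(16\Delta\lambda)^3$, then $b\le(16+3\log_2\Delta)\log\lambda$, so $4\Delta^2b^2\le(16\Delta\log\lambda)^3$. The lemma follows by induction.
\end{proof}

The next lemma lets an agent learn balls of growing radius at linear cost.

\begin{lemma}\label{lem:explore}
There is a procedure \Explore\ such that an agent starting at $v$ knows $B(v,\rho)$ after at most $20e(v,5\rho)$ moves, for every power of two $\rho$. If $G$ is finite, the agent knows all of $G$ after at most $20|E|$ moves.
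\end{lemma}
\begin{proof}
A visited node is \emph{open} if it has an untraversed edge. The procedure works in stages $\rho=1,2,4,\dots$. In stage $\rho$, a \emph{search} from a node is a depth-first search along untraversed edges, which backtracks on reaching a previously visited node or depth $\rho$. If its tree has at least $\rho$ edges, we cut the tree into edge-disjoint subtrees, called \emph{pieces}, each with between $\rho$ and $3\rho$ edges. (While more than $3\rho$ edges remain, cut off branches totalling between $\rho$ and $2\rho$ edges at a deepest node with at least $\rho$ edges below it.) A search leaves open only nodes at depth $\rho$, and these belong to pieces.

Stage 1 begins with a search from $v$. In stage $\rho$, as long as some unprocessed piece has a node within distance $\rho$ of $v$ in the explored subgraph, the agent processes it. It walks there, tours the piece, searches from each of its open nodes, and returns to $v$. Every open node lies in an unprocessed piece. Hence, by induction along shortest paths, no node of $B(v,\rho)$ is unvisited or open when the stage ends.

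Stage $\rho$ stays within distance $\rho+3\rho+\rho$ of $v$, also in the explored subgraph. So a piece created in stage $\rho$ is processed by stage $8\rho$. Reaching it, touring it and returning cost at most 18 moves per edge of the piece. Pieces are edge-disjoint, and searches cost two moves per new edge.
\end{proof}

The next three lemmas concern sparse sets. In them, the parameters $\rho$, $s$ and $r$ are positive reals not exceeding $|E|$.

\begin{lemma}\label{lem:halve}
Let the nodes of a set $S$ have distinct identifiers with $\log^*$ at most $k$. Call $z\in S$ \emph{isolated} if no other node of $S$ is within distance $\rho$. There is a set $S'\subseteq S$ such that every node of $S$ is within distance $2\rho$ of $S'$, and for every ball $B(o,\Lambda)$,
\[
|S'\cap B(o,\Lambda)|\le\tfrac12|S\cap B(o,\Lambda+\rho)|+|\{z\in S\cap B(o,\Lambda):z\text{ is isolated}\}|.
\]
Membership of a node in $S'$ is determined within distance $O(k\rho)$ of it.
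\end{lemma}
\begin{proof}
Each non-isolated node points to the other node of $S$ with smallest identifier within distance $\rho$. Colour this digraph with $16^3$ colours by Lemma~\ref{lem:linial}. For each colour in turn, the unmatched nodes of that colour propose to their out-neighbours, and each unmatched recipient accepts the proposer with smallest identifier. At the end, every non-isolated node is matched or points to a matched node. Let $S'$ consist of the isolated nodes and, from each matched pair, the node with smaller identifier.
\end{proof}

\begin{lemma}\label{lem:sites}
Let $A$ be a set of nodes whose labels have $\log^*$ at most $k$. There is a set $S\subseteq A$ such that every node of $A$ is within distance $6s$ of $S$, and
\[
|S\cap B(o,\Lambda)|\le 12\,e(o,\Lambda+3s)/s\qquad\text{for all nodes $o$ and all }\Lambda\ge1.
\]
Membership of a node in $S$ is determined within distance $O(ks)$ of it.
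\end{lemma}
\begin{proof}
If $s\le1$, take $S=A$. Otherwise put $S_0=A$ and $\rho_i=(3/2)^i$. While $\rho_i<s$, obtain $S_{i+1}$ from $S_i$ by Lemma~\ref{lem:halve} with radius $\rho_i$. Let $S$ be the last set. The radii used sum to at most $3s$, which gives the first and last assertions.

We claim that $|S_i\cap B(o,\Lambda)|\le12e(o,\Lambda+2\rho_i)/\rho_i$. This is clear for $i=0$. The balls of radius $\rho_i/2$ around isolated nodes are disjoint, so
\[
|S_{i+1}\cap B(o,\Lambda)|\le(6+2)\,e(o,\Lambda+3\rho_i)/\rho_i=12\,e(o,\Lambda+2\rho_{i+1})/\rho_{i+1}.
\]
The last index satisfies $s\le\rho_i<3s/2$, which finishes the proof.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $b,q\ge1$ be integers. If $e(p,r/q)\le br$ for every node $p\in B(z,4r)$, then $e(z,3r)\le(12bq)^{18q}r$.
\end{lemma}
\begin{proof}
Put $\rho=r/(6q)$. Here balls may be centred inside edges. Let $y$ be a point within distance $3r+\rho$ of $z$. The ball of radius $3\rho$ around $y$ is either a segment or is contained in the ball of radius $6\rho$ around a node of $B(z,4r)$. In both cases its volume is at most $br$.

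Take a maximal set of points at mutual distances greater than $\rho$ in the ball of radius $2\rho$ around $y$. The balls of radius $\rho/2$ around these points are disjoint, so there are at most $2br/\rho=12bq$ points. The balls of radius $\rho$ around them cover the ball of radius $2\rho$. By induction on $i\le18q$, the ball of radius $i\rho$ around $z$ is thus covered by at most $(12bq)^{i-1}$ balls of radius $\rho$ that intersect it. Take $i=18q$.
\end{proof}

Our last tool is the test. Its point is that an agent can predict, up to an unknown shift, the schedule of each possible partner.

\begin{lemma}\label{lem:test}
Let $n,\delta,i,C$ be positive integers known to both agents, with $\log^{(i)}C\le n$ and $\tau\le n\delta$. Let the agents be at nodes $x,y$ of a set $S$, at distance at most $\delta$, and let $f$ be a function on $S$. Suppose that within distance $(i+1)\delta$ of its position, each agent knows the graph, $S$ and $f$, and the values of $f$ lie in $\{1,\dots,C\}$. Suppose also that every node of $S$ within distance $i\delta$ of $x$ or $y$ has at most $n$ other nodes of $S$ within distance $\delta$.

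There is a procedure \Test, lasting $O(n\delta)$ rounds and returning the agents to $x$ and $y$, such that if they start it at the same local time and $f(x)\ne f(y)$, they meet.
\end{lemma}
\begin{proof}
Call two nodes of $S$ \emph{neighbours} if they are within distance $\delta$. Apply Lemma~\ref{lem:linial} to $f$ on this graph. Each agent can compute the new colours of its node and of all its neighbours, and the two agents compute the same colours for $x$ and $y$. There are at most $(16n)^6$ new colours, so we write each as six digits from $\{1,\dots,16n\}$. The following is done for each digit position.

Fix a prime $Q$ with $32n<Q<64n$. A \emph{period} consists of $Q$ slots of $2\delta$ rounds, indexed by $\mathbb Z_Q$. An agent with digit $a$ will leave its node only in the slots of
\[
T_a=\{t\in\mathbb Z_Q:\ at\bmod Q\in[0,8n)\}.
\]
For each neighbour with a digit $b\ne a$, it reserves two unused slots $t,t'\in T_a$ such that $b(t-t')$ is not congruent to any integer in $(-8n,8n)$. In each of them it walks to that neighbour along a shortest path, starting at the beginning of the slot, and returns.

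Such slots exist. Let $X\subseteq[0,8n)$ be the set of values $at\bmod Q$ over the unused slots, so $|X|>6n$. For every $0\le u\le4n$, the sets $X$ and $X+u$ lie in $[0,12n)$ and hence intersect. If no suitable pair existed, then $\mu=b/a\in\mathbb Z_Q$ would have $\mu u$ congruent to an integer in $(-8n,8n)$ for all these $u$. Represent $\mu$ by an integer with $|\mu|<8n$. Since $Q\ge24n$, induction on $u$ gives $|\mu u|<8n$ in the integers. Taking $u=4n$ gives $\mu\in\{0,\pm1\}$, which is impossible because $a\ne b$ and $2\le a+b<Q$.

Each agent repeats its period three times. Suppose that $x$ and $y$ have digits $a\ne b$. The middle period of the agent at $x$ lies within the three periods of the other agent. Its two arrivals at $y$ fall in slots $t+\theta$ and $t'+\theta$ of the other agent, for the same $\theta$. These cannot both belong to $T_b$, so one arrival finds that agent at $y$.
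\end{proof}

\section{Rendezvous with known parameters}\label{sec:known}

Fix $j$, and let $c_0$ be a power of two, sufficiently large in terms of $j$. We give three procedures $\A_1,\A_2,\A_3$, corresponding to the bounds \eqref{b1}--\eqref{b3}. Each has parameters $M,\kappa,r$, all powers of two, and lasts $O(M)$ rounds. We assume in this section that $|E|>M$.

The parameters are \emph{admissible} for an agent starting at $v$ if it knows $B(v,c_0r)$, if $e(v,c_0r)\le M/\kappa$, and if moreover:
\begin{itemize}
\item for $\A_1$: $r\log^{(j)}r\le M$;
\item for $\A_2$: the agent knows $B(v,c_0\kappa r)$, and $e(v,c_0\kappa r)\le M$;
\item for $\A_3$: $\kappa=1$ and $r\log^{(j)}M\le M$.
\end{itemize}
In particular, $c_0r\le M/\kappa$. A node with label $\lambda$ is \emph{active} if $\log^*\lambda\le\kappa$ (for $\A_1$ and $\A_2$), or if $\log^{(j)}\lambda\le M$ (for $\A_3$).

An agent calls a procedure only if its parameters are admissible and $B(v,r/10)$ contains an active node. The call is \emph{good} if both agents make it at the same local time with the same parameters, $D\le r/10$, and $\tau\le M$.

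Each procedure starts by applying Lemma~\ref{lem:sites} to the active nodes, with some $s\le r/30$. We call the resulting nodes \emph{sites}. Each agent moves to a site within distance $r/10+6s$ and waits $M$ rounds. In a good call, the agents then either have met or occupy distinct sites $x,y$ at distance at most $r$. Every step of a procedure is padded by waiting to a duration depending only on $M$, and at the end each agent returns to its starting node.

\subsection{The general case}

\subsubsection{Words, views and runs}
A \emph{word} $g$ is a sequence of pairs (exit port, entry port), and $|g|$ is its length. We write $zg$ for the end of the walk from $z$ described by $g$, if this walk exists. The partial map $z\mapsto zg$ is injective, and its inverse is given by the reversed word $\bar g$. The \emph{word from $z$ to $z'$} is that of the lexicographically first shortest path.

For a set $P$ of nodes, the \emph{$(P,\rho)$-view} of $z$ is the isomorphism type of the subgraph induced by $B(z,\rho)$, rooted at $z$, together with its ports, the degrees in $G$, membership in $P$, and the relative order of the labels. This view determines $e(z,\rho)$. It also determines the $(P,\rho-\rho')$-view of $zg$ whenever $|g|\le\rho'\le\rho$.

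The following lemma is the dichotomy. If $t=1$, it says that few nodes share a given view. If $t>1$, it says that these nodes can be grouped along few periodic walks.

\begin{lemma}\label{lem:runs}
Let $p\in P$, $w>0$ and $0<R_0\le r$. Suppose that $e(p,R/4)\ge wR/4$ for all $R\in[R_0,r]$. Let $P^*$ be the set of nodes with the same $(P,2r)$-view as $p$. From this view one can compute a word $g$ and an integer $1\le t\le\lceil r/R_0\rceil$, with $t|g|\le r$, such that:
\begin{enumerate}
\item for each $z\in P^*$, the nodes $z,zg,\dots,zg^{t-1}$, called the \emph{run} of $z$, are distinct nodes of $P$;
\item for all $o$ and $\Lambda$, any set of nodes of $P^*\cap B(o,\Lambda)$ with pairwise disjoint runs has size at most $K/r$, where
\[
K=\max\bigl\{6e(o,\Lambda+2r)/w,\ R_0\,|P\cap B(o,\Lambda+2r)|\bigr\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $z\sim_Rp$ if $z$ and $p$ have the same $(P,R)$-view. Let $n(R)$ be the number of nodes $z\sim_Rp$ in $B(o,\Lambda+2r-R)$. Starting with $R=R_0$, we increase $R$ while maintaining the invariant $n(R)\le K/R$, which holds initially. While $R<r$, we distinguish two cases.

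\emph{Case 1: no node $z\sim_Rp$ within distance $R/2$ of $p$ has a smaller label than $p$.} Put $R'=3R/2$. Every node $z\sim_{R'}p$ has the same property, so any two such nodes are more than $R/2$ apart. The balls of radius $R/4$ around them are disjoint, and each has volume at least $wR/4$. Hence $n(R')\le4e(o,\Lambda+2r)/(wR)\le K/R'$. We continue with $R'$.

\emph{Case 2: there is such a node.} Let $g$ be the word from $p$ to the one with smallest label, so $|g|\le R/2$. Let $t\le\lceil r/R\rceil$ be the largest integer such that $p,pg,\dots,pg^{t-1}$ exist, have decreasing labels, and all satisfy $\sim_Rp$. Then $t\ge2$. If $t=\lceil r/R\rceil$, we stop and output $g$ and $t$.

Otherwise put $R'=tR<r$, and note that $R'\ge R+t|g|$. For every $z\sim_{R'}p$, the sequence $z,\dots,zg^{t-1}$ therefore has the same properties, and cannot be extended by $zg^t$. These sequences are disjoint for distinct $z$. Indeed, if two of them intersected, injectivity would give $z'=zg^a$ with $0<a<t$ (or the reverse), and the sequence of $z'$ would extend that of $z$. For $z$ counted by $n(R')$, all $t$ nodes of its sequence are counted by $n(R)$. Hence $n(R')\le n(R)/t\le K/R'$. We continue with $R'$.

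If we reach $R\ge r$, then $R\le3r/2$, and we output the empty word and $t=1$. In this case $|P^*\cap B(o,\Lambda)|\le n(R)\le K/r$.

If we stop in Case 2, then $t|g|\le(r/R+1)R/2<r$ and $R+t|g|<2r$. So the run of each $z\in P^*\cap B(o,\Lambda)$ consists of $t$ distinct nodes counted by $n(R)$. At most $n(R)/t\le K/r$ such runs are pairwise disjoint. Finally, all decisions above depend only on the $(P,2r)$-view of $p$.
\end{proof}

\subsubsection{Algorithm description}
Put $m=M/\kappa$, $N=m/r$ and $q=\lceil\sqrt{\log N}\,\rceil$. Procedure $\A_1$ maintains a set $S$ containing $x$ and $y$. This set is defined on the whole graph, but each agent knows only the part near its site. We describe the actions of the agent at $x$.

To \emph{refine $S$ by a function $f$}, the agent runs \Test\ with $\delta=r$ and replaces $S$ by $\{z\in S:f(z)=f(x)\}$. If the agents do not meet, they obtain the same new set.

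The subroutine $\Thin(h,w,R_0)$ takes a word $h$ with $|h|\le4r$ that can be followed from every node of $S$. We call $zh$ the \emph{anchor} of $z$. Let $P$ be the set of anchors of the nodes of $S$. The subroutine has two parts.
\begin{enumerate}
\item[(a)] Refine $S$ by the $(S,10r)$-view. Apply Lemma~\ref{lem:runs} to $P$ and $p=xh$ to obtain $g$ and $t$. Put $\gamma=hg\bar h$.
\item[(b)] Form the digraph on the active nodes with an arc from $z$ to $z\gamma^a$ whenever $1\le a<t$ and $z\gamma,\dots,z\gamma^a$ exist and are active. Let $\psi$ be the colouring obtained from the labels by Lemma~\ref{lem:linial}, with $\Delta=t$ and $i=\kappa$. Learn $\psi$ on the nearby nodes of $S$, as explained in Lemma~\ref{lem:thin}, and refine $S$ by $\psi$.
\end{enumerate}

Procedure $\A_1$ consists of five steps.

\medskip\noindent\textbf{Step 1.} Move to a site, using $s=r/(30\kappa)$. Let $S$ be the set of sites.

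\medskip\noindent\textbf{Step 2.} Run $\Thin$ with the empty word and $w=R_0=1$.

\medskip\noindent\textbf{Step 3.} If some node $p\in B(x,4r)$ satisfies $e(p,r/(4q))\ge q^2r$, let $h$ be the word from $x$ to the one with smallest label. Run $\Thin(h,q,r/q)$ and then $\Thin(h,q^2,r/q)$.

\medskip\noindent\textbf{Step 4.} List lexicographically the words $g_1,\dots,g_\nu$ from $x$ to the other nodes of $S\cap B(x,r)$, and refine $S$ by the $(S,r)$-view. For each $i$, apply Lemma~\ref{lem:linial} to the labels of the active nodes, with arcs $z\to zg_i$ and $\kappa$ steps. This gives a colouring $\psi_i$ with $16^3$ colours. Learn $\psi_i(x)$ by following $g_i$ at most $\kappa$ times and returning.

Then execute one block of $6r$ rounds for each pair $(i,a)$ with $i\le\nu$ and $a\le16^3$. If $\psi_i(x)=a$, walk to $xg_i$ and back during the middle third of the block. At all other times wait at $x$.

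\medskip\noindent\textbf{Step 5.} For each $\lambda=2r,4r,\dots,M$, split the list of words into groups of $\lambda/(2r)$, the last possibly smaller. For each group, wait $2\lambda$ rounds, and then spend exactly $\lambda$ rounds making a round trip from $x$ along each word of the group.

\subsubsection{Algorithm analysis}
Initially each agent knows $S$ within distance $c_0r-O(r)$ of its site. Each of the constantly many refinements reduces this radius by $O(r)$, with constants independent of $c_0$. We take $c_0$ so large that the radius remains at least $(j+3)r$, and that all balls used below lie in the known ball and so have volume at most $m$.

The hypotheses of Lemma~\ref{lem:test} then hold in every refinement, with $i=j+2$ and $n=\Theta(M/r)$. Indeed, by Lemma~\ref{lem:sites} the relevant region contains at most $360M/r$ sites. The views and colours can be encoded as integers at most $C=2^{O(M^2)}$, and
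\[
\log^{(j+2)}C=O(\log^{(j)}M)=O(\log^{(j)}r+M/r)=O(M/r).
\]
So each test takes $O(M)$ rounds. We next bound the effect and the cost of \Thin.

\begin{lemma}\label{lem:thin}
Suppose that both agents call $\Thin(h,w,R_0)$ with the same arguments and the same set $S$, and that their anchors satisfy the hypothesis of Lemma~\ref{lem:runs}. If they do not meet, they end with the same set $S'$, and $|S'\cap B(x,\Lambda)|\le K/r$, where
\[
K=\max\bigl\{6e(x,\Lambda+2r+|h|)/w,\ R_0\,|S\cap B(x,\Lambda+2r+2|h|)|\bigr\}.
\]
For $\Lambda=O(r)$, learning $\psi$ on the required nodes of $B(x,\Lambda)$ takes $O\bigl((K/r)\,\kappa\,(r+|h|\lceil r/R_0\rceil)\bigr)$ rounds.
\end{lemma}
\begin{proof}
Let $S^*$ be the set after part (a). The $(S,10r)$-view of a node determines the $(P,2r)$-view of its anchor. Hence the agents compute the same $g$ and $t$, and the anchors of $S^*$ lie in $P^*$.

For $z\in S^*$, the nodes $z,z\gamma,\dots,z\gamma^{t-1}$ are exactly the nodes of $S$ whose anchors form the run of $zh$. Call them the \emph{chain} of $z$. They are distinct and active. By Lemma~\ref{lem:runs}, any set of nodes of $S^*\cap B(x,\Lambda)$ with pairwise disjoint chains has size at most $K/r$.

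If the chains of two distinct nodes of $S^*$ intersect, then by injectivity one node equals the other followed by $\gamma^a$, with $0<a<t$. The two nodes are then joined by an arc and have different colours $\psi$. So the nodes of $S'$ have disjoint chains, which proves the first claim.

To learn $\psi$, the agent uses its map to choose a maximal set $F\subseteq S^*\cap B(x,\Lambda)$ with pairwise disjoint chains. From each node of $F$ it follows $\gamma$ up to $(\kappa+1)t$ times, and walks back. The colour $\psi(z)$ depends only on the nodes $z\gamma^a$ with $a\le\kappa t$. For $z\in S^*\cap B(x,\Lambda)$, the chain of $z$ is on the map and intersects the chain of a node of $F$, so all these nodes have now been seen. The cost follows from $|F|\le K/r$ and $t|\gamma|\le r+2|h|\lceil r/R_0\rceil$.
\end{proof}

\begin{proposition}\label{prop:one}
Procedure $\A_1$ lasts $O(M)$ rounds, and in a good call the agents meet.
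\end{proposition}
\begin{proof}
Suppose that the agents have not met. In Step 2, the hypothesis of Lemma~\ref{lem:runs} holds because a ball of radius $R/4$ has volume at least $R/4$. Lemma~\ref{lem:thin} gives
\begin{equation}\label{eq:first}
|S\cap B(x,\Lambda)|\le6e(x,\Lambda+2r)/r\le6N,
\end{equation}
at a cost of $O(N\kappa r)=O(M)$ rounds. All nodes of $S$ now have the same view of radius $10r$. So the agents make the same decision in Step 3, and the word $h$, if chosen, is common and can be followed from every node of $S$.

If no word is chosen, then \eqref{eq:first} and Lemma~\ref{lem:heavy} give
\[
|S\cap B(x,r)|\le6(48q^3)^{72q}=O(N/\log N).
\]
If $h$ is chosen, then $e(xh,R/4)\ge q^2r$ for all $R\ge r/q$, so Lemma~\ref{lem:runs} applies in both calls. In the first, \eqref{eq:first} gives $K\le6m/q$, leaving at most $6N/q$ nodes of $S$ in the region. In the second, this gives $K\le6m/q^2$, leaving at most $6N/q^2$. Each call costs $O((N/q)\kappa qr)=O(M)$. In all cases, therefore, $\nu=O(N/\log N)$.

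After the test in Step 4, the agents have the same list $g_1,\dots,g_\nu$, and each has on it a word leading to the site of the other. Let $y=xg_i$. Then $\psi_i(x)\ne\psi_i(y)$, so the agent at $y$ waits throughout its block $(i,\psi_i(x))$. If $\tau\le2r$, the other agent visits $y$ during that time.

If $2r<\tau\le M$, choose $\lambda$ in Step 5 with $\lambda\le\tau\le2\lambda$. Whenever the earlier agent makes its trips for this $\lambda$, the later one is in the preceding wait of $2\lambda$ rounds. So they meet.

Step 4 takes $O(\nu\kappa r+M)=O(M)$ rounds. Step 5 takes
\[
\sum_\lambda(6r\nu+3\lambda)=O(r\nu\log(N\kappa)+M)=O(M)
\]
rounds. These time bounds use only the admissibility of the agent's own parameters, so they hold in every call.
\end{proof}

\subsection{Graphs of slow growth}
In $\A_2$ the agent already knows a ball large enough to colour directly, as in~\cite{BNN}. It moves to a site, using $s=r/30$. It then runs \Test\ on the set of sites, with $f$ the label, $\delta=r$ and $i=\kappa$.

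\begin{proposition}\label{prop:two}
Procedure $\A_2$ lasts $O(M)$ rounds, and in a good call the agents meet.
\end{proposition}
\begin{proof}
Being a site is determined within distance $O(\kappa r)$. For large $c_0$, each agent thus knows all sites within distance $(\kappa+1)r$ of its own, and by Lemma~\ref{lem:sites} there are $O(M/r)$ of them. Their labels are distinct and bounded by the largest integer $C$ with $\log^{(\kappa)}C=1$. Apply Lemma~\ref{lem:test} with $n=\Theta(M/r)$.
\end{proof}

\subsection{Labels of moderate size}
For $\A_3$, put $N=M/r$ and $k=\log^*M+j$. Active labels have $\log^*$ at most $k$. Since $\log^{(j)}M\le N$, we have $k\le\log^*N+2j$, and every active label $\lambda$ satisfies $\log^{(2j)}\lambda\le N$.

Using $s=r/(30k)$, the agent moves to a site. The region contains $O(kN)$ sites, which is too many by a factor $k$. Call a node $p$ \emph{heavy} if $e(p,r/(2k^2))\ge r$. The procedure has two more steps, and an agent waits through a step that does not apply to it.

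\medskip\noindent\textbf{Step 1.} Let $S$ be the set of sites with no heavy node within distance $4r$. An agent whose site is in $S$ runs \Test\ on $S$, with $f$ the label, $\delta=r$ and $i=2j$.

\medskip\noindent\textbf{Step 2.} Each site having a heavy node within distance $5r$ selects the one with smallest label. A selected node takes as its identifier the smallest label of a site selecting it. Apply Lemma~\ref{lem:halve} to the selected nodes $k$ times, with $\rho=r/k^2$, and let $S'$ be the result. An agent whose site made a selection moves to a nearest node of $S'$ and waits $M$ rounds. It then runs \Test\ on $S'$, with $f$ the identifier, $\delta=13r$ and $i=2j$.

\begin{proposition}\label{prop:three}
Procedure $\A_3$ lasts $O(M)$ rounds, and in a good call the agents meet.
\end{proposition}
\begin{proof}
All the sets and identifiers are determined within distance $O(r)$, so for large $c_0$ the agents know them wherever they are needed. By Lemmas~\ref{lem:sites} and~\ref{lem:heavy}, a node of $S$ has at most $360k(24k^2)^{36k^2}=O(N)$ sites within distance $r$. So Step 1 takes $O(M)$ rounds, and the agents meet if both their sites are in $S$.

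Otherwise both sites have a heavy node within distance $5r$, and both agents execute Step 2. Identifiers are distinct, since each site selects one node. In each application of Lemma~\ref{lem:halve}, the isolated nodes have disjoint balls of volume at least $r$, so the region contains at most $N$ of them. After $k$ applications it contains $O(kN/2^k)+2N=O(N)$ nodes of $S'$.

Each agent moves at most $5r+2k\rho\le6r$, so the new positions are within distance $13r$. If they coincide, the agents meet while waiting. If not, they meet by Lemma~\ref{lem:test}.
\end{proof}

\section{Rendezvous without initial knowledge}\label{sec:unknown}

\subsection{Algorithm description}
The algorithm runs in phases $M=2,4,8,\dots$. In phase $M$, the agent runs \Explore\ from scratch for $20M$ rounds and returns to its starting node $v$. If it has seen the whole graph, it moves to the node with smallest label and stays there forever. Otherwise $|E|>M$, and it does the following for each of $\A_1,\A_2,\A_3$ in turn.

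\medskip\noindent\textbf{Step 1: choosing parameters.} For each power of two $\kappa$, let $r_\kappa$ be the largest $r$ for which $(M,\kappa,r)$ is admissible, if there is one. Choose the least $\kappa$ for which $B(v,r_\kappa/10)$ contains an active node, and put $r=r_\kappa$. The \emph{signature} of the agent is $(\kappa,\log_2r\bmod4)$. If there is no such $\kappa$, wait through the next two steps.

\medskip\noindent\textbf{Step 2: comparing signatures.} There is a window of $6M/\kappa'$ rounds for each pair $(\kappa',b)$, where $\kappa'\le M$ is a power of two and $0\le b\le3$. In the middle third of the window of its own signature, the agent tours a spanning tree of $B(v,r)$, which has at most $M/\kappa$ edges. At all other times it waits at $v$. This step takes at most $48M$ rounds.

\medskip\noindent\textbf{Step 3.} Call the procedure with parameters $(M,\kappa,r)$.

\medskip
All parts are padded to durations depending only on $M$. The first $\log_2M$ phases thus take $O(M)$ rounds, and the two agents begin each part at the same local time.

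\subsection{Algorithm analysis}

\begin{theorem}\label{thm:main}
For every integer $j\ge1$ there are a constant $c$ and a deterministic algorithm with the following property. Consider any labeled graph, any starting nodes at distance $D$, and any delay. Let $d\ge D$ be an integer, and let $\ell$ be the smallest label within distance $d$ of a starting node. Then the agents meet in time
\[
O\Bigl(e(cd)\log^*\ell+\min\bigl\{d\log^{(j)}d,\ e(cd\log^*\ell)\bigr\}\Bigr),
\]
and also in time $O\bigl(e(cd)+d\log^{(j)}d+\log^{(j)}\ell\bigr)$. If the graph is finite, they also meet in time $O(|E|)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:explore}, the earlier agent visits the other starting node within $O(e(10D))$ rounds. We may therefore assume that $\tau=O(e(10D))$. In a finite graph, both agents stop at the smallest label by the first phase with $M\ge|E|$, which proves the last claim.

Put $c=400c_0$. Consider one of the bounds \eqref{b1}--\eqref{b3}, with $d$ in place of $D$, and the corresponding procedure. Let $M$ be the least power of two exceeding a sufficiently large constant times the expression in that bound. We show that the agents meet in time $O(M)$. If $|E|\le20M$, this follows from the last claim. Otherwise neither agent stops by phase $M$, and we show that they meet in this phase.

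Let $r^*$ be the least power of two that is at least $20d$. Let $\kappa^*=1$ for $\A_3$, and otherwise let $\kappa^*$ be the least power of two that is at least $\log^*\ell$. Then $5c_0r^*\le cd$ and $5c_0\kappa^*r^*\le cd\log^*\ell$. By the choice of $M$ and Lemma~\ref{lem:explore}, the parameters $(M,\kappa,r^*)$ are admissible for both agents, for every power of two $\kappa\le\kappa^*$. Also $\tau\le M/\kappa^*$.

The node with label $\ell$ is active for the parameters $(M,\kappa^*)$, and lies within distance $2d\le r^*/10$ of both starting nodes. So each agent chooses some $\kappa\le\kappa^*$ and some $r\ge r^*\ge10D$.

Suppose that the signatures differ. The tour of either agent visits the starting node of the other. The delay is less than a third of the window of this tour, and the other agent waits throughout its copy of that window. So they meet.

Suppose that the signatures agree, so $\kappa$ is common. If $r$ is admissible for one agent, then $r/8$ is admissible for the other. Indeed, $5c_0r/8+D\le c_0r$, so the ball of radius $5c_0r/8$ around the other starting node has volume at most $M/\kappa$. By Lemma~\ref{lem:explore}, that agent knows its ball of radius $c_0r/8$. For $\A_2$ the same argument applies to the radius $c_0\kappa r$.

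The two values of $\log_2r$ therefore differ by at most three. They agree modulo four, so they are equal. The call in Step 3 is good, and the agents meet by Proposition~\ref{prop:one}, \ref{prop:two} or~\ref{prop:three}.
\end{proof}

\section{Lower bound}\label{sec:lower}

Let $F$ be the free group with generators $a_1,\dots,a_n$. The tree $T_{n,D}$ has the elements of $F$ as \emph{branch nodes}, and a path of length $D$ from $z$ to $za_i$ for every $z$ and $i$. Port numbers depend only on $i$ and on the position along this path. Left multiplication by an element other than the identity thus gives a port-preserving automorphism without fixed nodes. For agents starting at branch nodes, $e(D)=2nD$.

The idea is that an agent running for a short time sees little in the direction of some generator. A second agent placed in that direction shares few labels with it, and Ramsey's theorem can be applied to the shared labels alone.

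We use two classical facts. First, $F$ has a total order invariant under left multiplication~\cite{CR}. Second, by the Erd\H{o}s--Rado bound~\cite{ER}, for all $h\ge u\ge1$ and $\chi\ge2$ there is an $L$ with $\log^*L=O(u+\log^*(h\chi))$ having the following property: every $\chi$-colouring of the $u$-subsets of $\{1,\dots,L\}$ is constant on the $u$-subsets of some set of size $h$.

\begin{theorem}\label{thm:lower}
There are constants $C,\varepsilon>0$ such that the following holds whenever $n,D\ge1$ and $\log^*\ell\ge C\log^*(nD)$. For every deterministic algorithm, there is a labeling of $T_{n,D}$ and two starting nodes at distance $D$, with labels at most $\ell$, such that the agents do not meet within $\lfloor\varepsilon nD\log^*\ell\rfloor$ rounds. This holds even if they start simultaneously and know $n$ and $D$.
\end{theorem}
\begin{proof}
Put $k=\log^*\ell$ and $T=\lfloor\varepsilon nDk\rfloor$. Assign every node to its nearest branch node, breaking ties towards the beginning of its path. This partitions the tree into \emph{cells} of equal shape, each with at most $2nD$ nodes. We will give distinct positive integer \emph{values} to the branch nodes. The nodes in a cell of value $\lambda$ then receive labels from $(2nD(\lambda-1),2nD\lambda]$, in a fixed pattern.

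A \emph{behaviour} is a sequence of $T$ actions (wait, or take a given port) that can be executed from the identity. The number $\beta$ of behaviours is at most $(2n+1)^T$. Let $S_b$ be the set of branch nodes whose cells are visited under behaviour $b$. Entering a new cell requires at least $D/2$ steps along a path used for no other new cell. So $|S_b|\le s:=\lfloor1+2T/D\rfloor$, and $S_b$ lies in the set $Z$ of reduced words of length at most $s$. Whether the algorithm produces $b$ depends only on the values on $S_b$.

For each $b$, choose a generator $a$ such that at most $s/n$ elements of $S_b$ begin with $a$ or $a^{-1}$. Put
\[
O_b=S_b\cap aS_b,\qquad W_b=O_b\cup a^{-1}O_b\subseteq S_b.
\]
If $z\in O_b$ does not begin with $a$, then $a^{-1}z\in S_b$ begins with $a^{-1}$. Hence $|O_b|\le s/n$ and $|W_b|\le u:=\lceil2s/n\rceil$.

Let $L$ be the Ramsey number above for $u$, $\chi=2^\beta$ and $h=(s\beta+1)|Z|+u$. We have $u\le3+4\varepsilon k$, so
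\[
\log^*(2nDL)=O(\varepsilon k+\log^*(nD)+\log^*k)<k
\]
when $\varepsilon$ is small and $C$ is large. Thus $2nDL\le\ell$.

A \emph{realization} of $b$ is an injective assignment of values from $\{1,\dots,L\}$ to $S_b$ under which the algorithm produces $b$. Given a set $X$ of $|W_b|$ values, assign them to $W_b$ in increasing order. Call $X$ \emph{$b$-robust} if, for every set $Y$ of at most $s$ values disjoint from $X$, this assignment extends to a realization of $b$ that avoids $Y$.

Colour each $u$-subset of $\{1,\dots,L\}$ by the set of behaviours $b$ for which its $|W_b|$ smallest elements are $b$-robust. Take a homogeneous set of size $h$, and remove its $u$ largest elements to obtain a set $H$. For each $b$, either all or none of the $|W_b|$-subsets of $H$ are $b$-robust.

We claim that all of them are, for some $b$. Split $H$ into consecutive blocks of size $s\beta+1$, one for each element of $Z$, in the order of $F$. Give each element an independent uniformly random value from its block. Some behaviour $b$ occurs with probability at least $1/\beta$. For some choice $X$ of the values on $W_b$, it still has conditional probability at least $1/\beta$. Given $Y$ as above, the conditional probability that a value of $Y$ is used is at most $s/(s\beta+1)<1/\beta$. So $X$ is $b$-robust, which proves the claim.

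Fix this $b$ and its generator $a$, and write $S=S_b$ and $W=W_b$. Assign values from $H$ to $W\cup aW$ in increasing order. By left invariance, the assignment $z\mapsto(\text{value of }az)$ is also increasing on $W$. Note that $S\cap aS\subseteq W\cap aW$.

Using robustness, extend the values on $W$ to a realization of $b$ on $S$, avoiding the values on $aW\setminus W$. Using robustness again, extend the values on $aW$ to $aS$ so that, seen from $a$, they realize $b$ and avoid the values on $S\setminus aW$. The resulting assignment on $S\cup aS$ is well defined and injective. Give new distinct values to all other branch nodes.

The agents starting at the identity and at $a$ have starting labels at most $2nDL\le\ell$, and both have behaviour $b$. In each of the first $T$ rounds, the position of the second is the image of the position of the first under multiplication by $a$. So they do not meet.
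\end{proof}

Taking $n$ large and then letting $\ell$ grow shows that, for every constant $c$, no algorithm works in time $O(e(cD)+D\log^*\ell)$ in all trees.

\section{Conclusion}\label{sec:end}
We extended rendezvous with a $\log^*$ dependence on the labels from lines to arbitrary graphs. The resulting algorithm is optimal on lines, and in grids with labels of moderate size. In general, its time $O(e(cD)\log^*\ell+D\log^{(j)}D)$ is to be compared with the lower bound $\Omega(e(D)\log^*\ell)$ for trees.

Three questions remain open. The first is whether the term $D\log^{(j)}D$ can always be removed. By Theorem~\ref{thm:main}, it matters only when $e(cD)\log^*\ell$ is smaller than this term and the volume grows faster than linearly beyond radius $cD$. The second is how small the constant $c$ can be, and in particular what the optimal time is in terms of $e(D)$ itself. The third concerns grids of dimension $a\ge2$ with very large labels, where we do not know whether the bound $O(D^a\log^*\ell)$ is tight.

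\end{document}
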